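# The sequential delta method up to Lévy's modulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Volgushev and Shao proved that plug-in estimators of a Hadamard differentiable functional, computed on the windows of a time series, converge jointly in the unweighted supremum norm. For stationary mixing data we show that convergence survives division by Lévy's modulus $\sqrt{h\log(e/h)}$, the strongest possible weighting. Apart from mixing and a moment condition, we assume only the hypotheses of the ordinary delta method. We determine the shortest admissible windows: exactly in order under uniform mixing, up to a factor $(\log\log n)^2$ under geometric strong mixing, and exactly in exponent under polynomial strong mixing. We also find the limit law of the multiscale statistic when no window is excluded.

## 1. Introduction

Let $X_1,\dots,X_n$ have marginal law $P$. Let $\mathbb P_I$ be the empirical measure of a window $I=(i,j]\subset(0,n]$ of integers, and let $\theta=\phi(P)$. Put
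$$V_n(I)=\frac{|I|}{\sqrt n}\big(\phi(\mathbb P_I)-\theta\big),\qquad \rho(h)=\sqrt{h\log(e/h)} .$$

### Previous results

The main theorem of Volgushev and Shao [VS] gives weak convergence of $V_n$ in the supremum norm. It assumes that $\phi$ is Hadamard differentiable and that the *sequential* empirical process converges. Windows shorter than $n^{1/2+\varepsilon}$ are either discarded or controlled by an extra condition, which holds for bounded $\phi$. Later papers [Bü, DDT, SS] give more conditions for sequential convergence, still in the unweighted norm. That norm gives vanishing weight to all windows of length $o(n)$.

Weighted limit theorems are known for sums and related statistics.

- For weights of larger order than $\rho$ there are Hölderian invariance principles [RS, Gi1, DM]. Recent results cover Banach-valued means [KDW], partially observed functional means [BK] and $U$-statistics [Gi2].
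- At the critical weight $\rho$, the best result I know is that of Köhne and Mies [KM]. It concerns real sub-Gaussian sums, possibly dependent and nonstationary. They show that convergence in the $\rho$-Hölder norm fails, and that the law of $\max_I|V_n(I)|/\rho(|I|/n)$ converges *above a threshold*.
- For the finer additive calibration of multiscale statistics of means, the minimal window is $\gg\log^3n$ for independent data in [FMS], and a power of $n$ for dependent data in [DEV].

### What is new

1. **Theorem 1** is a process-level limit theorem at the critical weight. It holds for every directionally Hadamard differentiable $\phi$ with values in a normed space. It needs only the ordinary empirical central limit theorem, with no entropy condition, strong approximation or rate of differentiability.
2. **Corollary 2** strengthens the conclusion of [VS] to all subcritical weighted supremum norms.
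3. **Theorem 3** gives the whole limit law, with no threshold, when all windows are used. For independent data it involves the best constant in a Pinsker-type inequality for $\phi$.
4. **Theorem 4** shows that the window conditions are sharp.

The theorem of [VS] also covers abstract estimators and non-Gaussian limits, which I do not treat. Some dependence assumption is unavoidable: by Theorem 4(b), the hypotheses of [VS] alone do not permit any weight $h^\gamma$ with $\gamma>0$.

## 2. Results

Let $(X_i)_{i\in\mathbb Z}$ be strictly stationary with marginal law $P$. Let $\mathcal F$ be a countable class of measurable functions with an integrable envelope, and let $\mathbb D=\ell^\infty(\mathcal F)$. Countability only serves measurability; for distribution functions, use rational arguments. Put
$$\xi_i=\delta_{X_i}-P\in\mathbb D,\qquad S_I=\sum_{i\in I}\xi_i,\qquad S_k=S_{(0,k]} .$$
Weak convergence $\rightsquigarrow$ is as in [VW], and probabilities are outer where necessary. We assume the following throughout.

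**(D)** $S_n/\sqrt n\rightsquigarrow G$, a tight centred Gaussian element of $\mathbb D$. Its support is denoted by $\mathbb D_0$.

**(H)** The map $\phi$ takes values in a normed space $\mathbb E$. Its domain $\mathbb D_\phi\subset\mathbb D$ contains $P$ and all empirical measures. There is a continuous, positively homogeneous $\phi':\mathbb D_0\to\mathbb E$ such that $(\phi(P+t_nz_n)-\theta)/t_n\to\phi'(z)$ whenever $t_n\downarrow0$, $z_n\to z\in\mathbb D_0$ and $P+t_nz_n\in\mathbb D_\phi$.

The strong and uniform ($\varphi$-) mixing coefficients are
$$\alpha(g)=\sup|\Pr(A\cap B)-\Pr(A)\Pr(B)|,\qquad \chi(g)=\sup|\Pr(B\mid A)-\Pr(B)| ,$$
with suprema over $A\in\sigma(X_i:i\le0)$ of positive probability and $B\in\sigma(X_i:i\ge g)$. The minimal window length $\ell_n=o(n)$ is *admissible* if one row of the following table holds.

| | Data | Minimal window |
|---|---|---|
| (M1) | $\lVert\xi_0\rVert\le b$ and $\chi(g)\to0$ at any rate; or i.i.d. with $\mathrm Ee^{c\lVert\xi_0\rVert}<\infty$ for some $c>0$ | $\ell_n/\log n\to\infty$ |
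| (M2) | $\lVert\xi_0\rVert\le b$ and $\alpha(g)\le e^{-cg}$ for some $c>0$ | $\ell_n/(\log n\,(\log\log n)^2)\to\infty$ |
| (M3) | $\lVert\xi_0\rVert\in L^p$, $\alpha(g)=O(g^{-a})$, and $q:=\frac{p(a+1)}{p+a}>2$ | $\ell_n\ge n^\kappa$ for some $\kappa\in(2/q,1)$ |

In (M3), $2<p\le\infty$, and $q=a+1$ if $p=\infty$. The condition $q>2$ is the classical condition $a>p/(p-2)$.

Let $(\mathcal H,|\cdot|_{\mathcal H})$ be the Cameron–Martin space of $G$. The set $\mathcal K=\{y\in\mathcal H:|y|_{\mathcal H}^2\le2\}$ is compact in $\mathbb D_0$. Let $W$ be the $\mathbb D_0$-valued Brownian motion with $W_1\sim G$. Put $W_n(t)=S_{\lfloor nt\rfloor}/\sqrt n$ and $\Delta=\{(s,t):0\le s\le t\le1\}$. Define
$$U_n(I)=\frac{V_n(I)}{\rho(|I|/n)}=\sqrt{\frac{|I|}{\log(en/|I|)}}\,\big(\phi(\mathbb P_I)-\theta\big),$$
$$V(s,t)=\phi'(W_t-W_s),\qquad U(s,t)=\frac{V(s,t)}{\rho(t-s)} .$$

At this weight, convergence in norm fails even for means [KM]. What converges is the graph. Let
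$$\Gamma_n=\{(i/n,\,j/n,\,U_n((i,j])):0\le i<j\le n,\ j-i\ge\ell_n\},$$
and let $\Gamma$ be the closure of $\{(s,t,U(s,t)):s<t\}$ in $\Delta\times\mathbb E$.

**Theorem 1.** *Assume (D) and (H), and let $\ell_n$ be admissible.*

*(a) Almost surely $\Gamma$ is compact and*
$$\Gamma=\{(s,t,U(s,t)):s<t\}\ \cup\ \{(t,t,u):t\in[0,1],\ u\in\phi'(\mathcal K)\}.$$
*Moreover $(W_n,\Gamma_n)\rightsquigarrow(W,\Gamma)$, for the supremum norm and the Hausdorff metric.*

*(b) For every continuous $\psi:\Delta\times\mathbb E\to\mathbb R$ we have $\max_{\Gamma_n}\psi\rightsquigarrow\max_\Gamma\psi$. In particular,*
$$T_n(\ell_n):=\max_{|I|\ge\ell_n}\|U_n(I)\|\ \rightsquigarrow\ T:=\sup_{s<t}\|U(s,t)\|<\infty .$$

*(c) If $\phi'$ extends to a bounded linear map on $\mathbb D$, then*
$$\max_{|I|\ge\ell_n}\sqrt{\frac{|I|}{\log(en/|I|)}}\ \big\|\phi(\mathbb P_I)-\theta-\phi'(\mathbb P_I-P)\big\|\to0\quad\text{in probability.}$$

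By (a), if $\phi'\not\equiv0$, any weight that is $o(\rho)$ at zero makes the limit unbounded. So $\rho$ cannot be improved.

For the distribution function of $\mathbb R^d$-valued data with continuous margins, (D) follows from $\alpha(g)=O(g^{-a})$ with $a>1$ [Ri, Chapter 7]. For such data, Theorem 1 applies to quantiles, copulas and every other functional satisfying (H).

**Corollary 2.** *Under the same assumptions, let $w>0$ be continuous on $(0,1]$ with $\rho(h)/w(h)\to0$ as $h\to0$. Write $I=(\lfloor ns\rfloor,\lfloor nt\rfloor]$. Then*
$$\frac{V_n(I)}{w(|I|/n)}\,1\{|I|\ge\ell_n\}\ \rightsquigarrow\ \frac{V(s,t)}{w(t-s)}\qquad\text{in }\ell^\infty(\Delta;\mathbb E),$$
*where both sides are zero on empty windows. If $\phi$ is bounded, the indicator can be dropped in each of these cases:*

- *under (M1), for every such $w$;*
- *under (M2), if $\rho(h)\log\log(1/h)/w(h)\to0$;*
- *under (M3), if $w(h)=h^\gamma$ with $0\le\gamma<(q-2)/(2q-2)$.*

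Up to rounding, the conclusion of [VS] is the case $w\equiv1$.

At the critical weight the shortest windows do contribute. Let $D_k=\|\phi(\mathbb P_{(0,k]})-\theta\|$, assumed to be a measurable function of $X_1,\dots,X_k$.

**Theorem 3.** *Assume (D), (H) and the data condition in (M1). Suppose that*
$$\mathcal J(u)=-\lim_{k\to\infty} k^{-1}\log\Pr(D_k>u)\in[0,\infty]$$
*exists for all $u$ in a dense set $\mathcal U\subset(0,\infty)$. Put $c_*=\sup_{u\in\mathcal U}u/\sqrt{\mathcal J(u)}$.*

*If $c_*=\infty$, then $T_n(1)\to\infty$ in probability. If $c_*<\infty$, assume also*

**(T)** *for each $c>c_*$ there are $C,u_0$ with $\Pr(D_k>u)\le Ce^{-ku^2/c^2}$ for all $k\ge1$ and $u\ge u_0$.*

*Then*
$$T_n(1)=\max_I\|U_n(I)\|\ \rightsquigarrow\ \max(T,c_*).$$

Condition (T) is automatic for bounded $\phi$. Section 6 computes $c_*$ in two i.i.d. cases.

- If $\mathcal F$ is uniformly bounded, and $\phi$ is bounded and continuous on the set of probability measures in $\mathbb D$, then
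$$c_*=\sup_\nu\frac{\|\phi(\nu)-\phi(P)\|}{\sqrt{\mathrm{KL}(\nu\,|\,P)}} .$$
- For the median of standard normal data, the limit is $\max\big(\sqrt{\pi/2}\,|\mathsf B|_\rho,\ 2\big)$. Here $\mathsf B$ is standard Brownian motion and $|\mathsf B|_\rho=\sup_{s<t}|\mathsf B_t-\mathsf B_s|/\rho(t-s)$.

**Theorem 4 (sharpness).** *Let $\phi$ be the mean of real data.*

*(a) For i.i.d. Bernoulli$(1/4)$ data, $\Gamma_n\rightsquigarrow\Gamma$ fails whenever $\ell_n=O(\log n)$.*

*(b) Let $p,a$ satisfy $q>2$, and let $0<\kappa<2/q$. There is a sequence satisfying (D) and the data condition in (M3) for which $T_n(n^\kappa)\to\infty$ in probability. If $p=\infty$, it also satisfies $\max_I|V_n(I)|/(|I|/n)^\gamma\to\infty$ in probability for every $\gamma>(q-2)/(2q-2)$.*

I do not know whether the factor $(\log\log n)^2$ in (M2) is necessary.

### Method and tools

The normalised increments are not tight as a process, but their values on short windows cluster around the compact set $\mathcal K$. This suffices, because Hadamard differentiability is uniform on compact sets. The same property underlies the delta method for moderate deviations [GZ].

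The main work is to derive the clustering from (D) alone. Deducing moderate deviations from a central limit theorem by blocking is classical for independent vectors; see [dA]. Section 3 uses the stopping argument of [Bü]. Under (M2) I use Cantor-type sets as in [MPR], and average over their translates so that no leftover sum remains.

Besides the extended continuous mapping theorem [VW, Theorem 1.11.1], I use the standard *approximation lemma*. It says that $A_n\rightsquigarrow A$ provided that $A_n^h\rightsquigarrow A^h$ for each $h$, $A^h\rightsquigarrow A$ as $h\to0$, and $\lim_h\limsup_n\Pr(\operatorname{dist}(A_n^h,A_n)>\varepsilon)=0$ for all $\varepsilon>0$. The Gaussian facts used below are in [Le].

## 3. Maximal inequalities

Put $M_m=\max_{j\le m}\|S_j\|/\sqrt m$. For fixed $v\ge1$ and large $m$, define a gap $g$ as follows:

- $g=\lfloor v\sqrt m/(2b)\rfloor$ in the cases where $\|\xi_0\|\le b$ is assumed, including (M3) with $p=\infty$;
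- $g=\lceil m^{p/(2p+2a)}\rceil$ under (M3) with $p<\infty$.

Let $\mathcal B_m$ be the event that $\|S_J\|>v\sqrt m$ for some interval $J\subset(0,m]$ with $|J|\le2g$. Put
$$\varepsilon_m=\Pr(\mathcal B_m)+\lceil m/g\rceil\alpha(g).$$
In the bounded cases $\mathcal B_m$ is null. If $p<\infty$, each such $J$ lies in one of $\lceil m/g\rceil$ intervals of length $3g$. Minkowski's and Markov's inequalities then give $\Pr(\mathcal B_m)=O((m/g)(g/\sqrt m)^p)$. Hence
$$\varepsilon_m=O(m^{1-q/2})\ \text{ under (M3)},\qquad \varepsilon_m\le me^{-cg}\ \text{ under (M2)}.\tag{1}$$

**Lemma 5.** *Under (D) and any of the three data conditions, $W_n\rightsquigarrow W$. For each $t>0$ there is a $C$ such that, for all large $m$ and all $u\ge0$,*
$$\Pr(M_m>u)\le Ce^{-tu}+\begin{cases}0&\text{under (M1) or (M2)},\\ Cm^{1-q/2}&\text{under (M3)}.\end{cases}\tag{2}$$
*Under (M1), the bound also holds conditionally on any $E\in\sigma(X_i:i\le0)$ of positive probability, uniformly in $E$.*

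*Proof.* Until the last paragraph, treat the unbounded i.i.d. case as a special case of (M3).

Let $\tau$ be the first $j$ with $\|S_j\|>u\sqrt m$. For $1\le l\le\lceil m/g\rceil$ put
$$A_l=\{(l-1)g<\tau\le\min(lg,m)\},\qquad t_l=\min((l+1)g,m).$$
On $A_l\setminus\mathcal B_m$ we have $\|S_{t_l}\|>(u-v)\sqrt m$ and $\max_{j\le t_l}\|S_j\|\le(u+v)\sqrt m$. The event $A_l$ depends on indices at most $lg$. The events
$$\{\|S_m-S_{t_l}\|\le v\sqrt m\},\qquad\Big\{\max_{t_l\le j\le m}\|S_j-S_{t_l}\|>v\sqrt m\Big\}$$
depend only on indices above $(l+1)g$. Intersect each of them with $A_l$, apply mixing, and sum over $l$. This gives, respectively,
$$\Pr(M_m>u)\min_{j\le m}\Pr(\|S_j\|\le v\sqrt m)\le\Pr(\|S_m\|>(u-2v)\sqrt m)+\varepsilon_m,\tag{3}$$
$$\Pr(M_m>u+2v)\le\Pr(M_m>u)\Pr(M_m>v)+\varepsilon_m.\tag{4}$$
For bounded uniformly mixing data, $\varepsilon_m$ is replaced by $\chi(g)\Pr(M_m>u)$. Using $A_l\cap E$ in place of $A_l$ then also gives
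$$\Pr(M_m>u+2v\mid E)\le\Pr(M_m>u\mid E)\,\big(\Pr(M_m>v)+\chi(g)\big).\tag{5}$$

By (D), there is a $v$ for which the minimum in (3) is at least $3/4$ for all $m$. Since $\|G\|$ has a Gaussian tail, there are $C_1,c_1>0$ with
$$\limsup_m\Pr(M_m>u)\le C_1e^{-c_1u^2}\qquad(u\ge0).\tag{6}$$

Fix $r$ and consider the increments of $W_n$ over the intervals $((j-1)/r,j/r]$. Each converges to $G/\sqrt r$, so they are jointly asymptotically tight. Deleting the first $\lfloor\sqrt n\rfloor$ terms changes each by $o_P(1)$, so mixing makes their finite-dimensional marginals asymptotically independent. Thus they converge jointly to the increments of $W$. By (6),
$$\limsup_n\Pr\Big(\sup_s\|W_n(s)-W_n(\lfloor rs\rfloor/r)\|>\varepsilon\Big)\le C_1re^{-c_1\varepsilon^2r/4},$$
which tends to zero as $r\to\infty$. The approximation lemma gives $W_n\rightsquigarrow W$.

Now fix $t$. By (6), every sufficiently large $v$ satisfies $\limsup_m\Pr(M_m>v)<e^{-2tv}\le1/2$. Iterating (4) gives, for large $m$ and all integers $r\ge0$,
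$$\Pr(M_m>2rv)\le e^{-2tvr}+2\varepsilon_m .$$
This proves (2) under (M3). Under (M2), take $v$ so large that $\varepsilon_m\le e^{-tb\sqrt m}$ for large $m$. Since $M_m\le b\sqrt m$, the error term can then be absorbed. For bounded uniformly mixing data, iterate (5) instead.

Finally, consider i.i.d. data with an exponential moment. By [VW, Lemma 2.3.11 and Theorem 2.14.5], the variables $\|S_m\|/\sqrt m$ have bounded exponential Orlicz norms. Doob's inequality gives $\sup_m\mathrm Ee^{t_0M_m}\le8$ for some $t_0>0$. Splitting $(0,m]$ into $r$ independent pieces gives $\mathrm Ee^{tM_m}\le8^r$ for $t\le t_0\sqrt{r/2}$ and $m\ge r$. This proves (2), and conditioning on the past has no effect. ∎

## 4. The key estimate

Let $R=\max_{y\in\mathcal K}\|y\|$. Below, $J$ always ranges over intervals of integers.

**Proposition 6.** *Assume (D), and let $\ell_n$ be admissible. For every $\delta>0$ there are $\eta>0$ and $L_0$ with the following property. If $k\ge\ell_n$ and $L:=\log(en/k)\ge L_0$, then*
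$$\Pr\Big(\max_{J\subset(0,k]}\operatorname{dist}\big(S_J/\sqrt{kL},\,\mathcal K\big)>\delta\Big)\le e^{-(1+\eta)L}.$$

*Proof.* Call the event $\mathcal E$. Choose $\eta\in(0,1/4]$ with $2\eta R\le\delta/4$. Under (M3), require also that
$$(1+3\eta)(1/\kappa-1)<q/2-1,\tag{7}$$
which is possible because $\kappa>2/q$. It suffices to prove $\Pr(\mathcal E)=O(e^{-(1+2\eta)L})$ along every sequence of pairs $(n,k)$ with $k\ge\ell_n$ and $L\to\infty$. All limits below are along such a sequence.

**Step 1: a convex test function.** For $\Lambda>0$ and $z\in\mathbb D$, let
$$f_\Lambda(z)=\inf_{y\in\mathcal H}\Big\{\tfrac12|y|_{\mathcal H}^2+\Lambda\|z-y\|\Big\}.$$
This function is convex and $\Lambda$-Lipschitz, and $0\le f_\Lambda(z)\le\Lambda\|z\|$. The infimum can be taken over a countable set, so the variables below are measurable. Testing with $y=N^{-1/2}\sum_j y_j$ and using Cauchy–Schwarz gives
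$$f_{\Lambda\sqrt N}\Big(N^{-1/2}\sum_{j=1}^Nz_j\Big)\le\sum_{j=1}^Nf_\Lambda(z_j).\tag{8}$$

Choose $\mu$ with $\Pr(\sup_t\|W_t\|\le\mu)\ge1/2$. By Borell's isoperimetric inequality, with probability at least $1-e^{-r^2/2}$ the path $W$ is within $\mu$ of a path of Cameron–Martin norm at most $r$. All increments of such a path have $\mathcal H$-norm at most $r$. Hence $Y_\infty=\max_{s\le t}f_\Lambda(W_t-W_s)$ satisfies $\Pr(Y_\infty>u+2\Lambda\mu)\le e^{-u}$. With $\vartheta=(1+3\eta)/(1+4\eta)$, it follows that
$$\mathrm Ee^{\vartheta Y_\infty}<Q:=\frac{2e^{2\Lambda\mu}}{1-\vartheta}.\tag{9}$$

Set $\Lambda=20\sqrt A/\delta$, and fix $A$ so large that
$$\Lambda+1+4\log(Q+1)\le\eta A.\tag{10}$$
This is possible because the left side is $O(\sqrt A)$. Put
$$N=\lfloor L/A\rfloor,\qquad m=\lceil k/(N-1)\rceil .$$
Then $N,m\to\infty$ and $Nm/k\to1$. In any partition of $\mathbb Z$ into consecutive blocks of length $m$, at most $N$ blocks meet $(0,k]$.

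For an interval $B$ of length at most $m$, put $Y(B)=\max_{J\subset B}f_\Lambda(S_J/\sqrt m)$, with $Y(\emptyset)=0$. This variable is stochastically dominated by $Y_m=Y((0,m])$. Also $Y_m\le2\Lambda M_m$, and $Y_m\rightsquigarrow Y_\infty$ by Lemma 5.

**Step 2: reduction.** Let $\pi$ be any deterministic factor tending to 1, and put
$$\Xi=\max_{J\subset(0,k]}f_{\Lambda\sqrt N}\big(\pi S_J/\sqrt{Nm}\big).$$
We claim that eventually
$$\mathcal E\subset\{\vartheta\,\Xi\ge(1+3\eta)L\}.\tag{11}$$

Since $\pi\sqrt{k/(Nm)}\to1$, on $\mathcal E$ some $z=\pi S_J/\sqrt{Nm}$ satisfies $\operatorname{dist}(z/\sqrt L,\mathcal K)>\delta/2$. Take any $y\in\mathcal H$.

- If $|y|_{\mathcal H}>(1+2\eta)\sqrt{2L}$, then $\frac12|y|_{\mathcal H}^2\ge(1+4\eta)L$.
- Otherwise $\operatorname{dist}(y/\sqrt L,\mathcal K)\le2\eta R\le\delta/4$. Then $\|z-y\|\ge\delta\sqrt L/4$, so $\Lambda\sqrt N\|z-y\|\ge5\sqrt{ANL}\ge(1+4\eta)L$.

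Thus $\Xi\ge(1+4\eta)L$, which is (11).

**Step 3: case (M1).** Take $\pi=1$ and $B_j=((j-1)m,jm]$. By (8), $\Xi\le\sum_{j\le N}Y(B_j)$.

Let $E_m\in\sigma(X_i:i\le0)$ be any events of positive probability. The law of $Y_m$ given $E_m$ converges to the law of $Y_\infty$. This is clear for independent data. For bounded data, deleting the first $\lfloor m^{1/4}\rfloor$ observations changes $Y_m$ by at most $\Lambda bm^{-1/4}$. After the deletion, conditioning changes probabilities by at most $\chi(\lfloor m^{1/4}\rfloor)\to0$.

By the conditional form of (2), the variables $e^{\vartheta Y_m}$ are uniformly integrable under these conditional laws. Since the $E_m$ were arbitrary, (9) gives
$$\mathrm E[e^{\vartheta Y_m}\mid X_i,\ i\le0]\le Q\quad\text{a.s., for all large }m.$$
Successive conditioning and (10) give $\mathrm Ee^{\vartheta\Xi}\le Q^N\le e^{\eta L}$. Markov's inequality and (11) finish this case.

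**Step 4: case (M2).** By (2) and (9), $\mathrm Ee^{\vartheta Y_m}\le Q$ for large $m$. Let
$$g_0=\lceil2\Lambda b\sqrt m/c\rceil,\qquad d=\lceil\log_2N\rceil .$$
Call the intervals $(r2^lm,(r+1)2^lm]$, $r\in\mathbb Z$, the blocks of level $l$. For each $l=0,\dots,d$, delete the first $2^lg_0$ integers of every block of level $l$. Let $\mathcal C$ be the set that remains.

The set $\mathcal C$ has period $2^dm$, and it meets each block of level 0 in an interval, possibly empty. Let $\pi$ be its density. The window condition in (M2) gives
$$1-\pi\le(d+1)g_0/m=O\big(\sqrt{L/k}\,\log L\big)\to0 .$$

Every integer belongs to $\mathcal C+x$ for exactly a fraction $\pi$ of the shifts $x\in\{1,\dots,2^dm\}$. Hence $\pi S_J$ is the average over $x$ of $S_{J\cap(\mathcal C+x)}$. By convexity and (8), $\Xi$ is at most the average of
$$\Sigma_x=\sum_{B\text{ of level }0}Y\big(((B\cap\mathcal C)+x)\cap(0,k]\big).$$
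Jensen's inequality gives $\mathrm Ee^{\vartheta\Xi}\le\max_x\mathrm Ee^{\vartheta\Sigma_x}$.

Fix $x$. For a block $B$ of level $l$, let $\Sigma(B)$ be the part of $\Sigma_x$ coming from the level-0 blocks inside $B$. Then $0\le\Sigma(B)\le2^l\Lambda b\sqrt m$. Let $Q_l\ge1$ be the maximum of $\mathrm Ee^{\vartheta\Sigma(B)}$ over blocks of level $l$. We have $Q_0\le Q$.

For adjacent blocks $B,B'$ of level $l\le d$, the retained indices are at least $2^lg_0$ apart. The covariance inequality for bounded nonnegative variables gives
$$\mathrm Ee^{\vartheta(\Sigma(B)+\Sigma(B'))}\le Q_l^2+\alpha(2^lg_0)\,e^{2^{l+1}\Lambda b\sqrt m}\le Q_l^2+1 .$$
Therefore $Q_{l+1}+1\le(Q_l+1)^2$. Since $k\le2^dm$, at most two adjacent blocks of level $d$ contribute to $\Sigma_x$. By (10),
$$\mathrm Ee^{\vartheta\Sigma_x}\le(Q+1)^{2^{d+1}}\le(Q+1)^{4N}\le e^{\eta L}.$$
Markov's inequality and (11) finish this case.

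**Step 5: case (M3).** Take $\pi=1$, and take $g$, $\mathcal B_m$ and $\varepsilon_m$ from Section 3 with $v=1$. We have $e^L\le ek^{1/\kappa-1}$ and $m\sim Ak/L$. So (7) gives
$$e^{(1+3\eta)L}\,m^{1-q/2}\to0.\tag{12}$$

Let $B_j'$ be $B_j=((j-1)m,jm]$ without its first $g$ points, and put $\zeta_j=\lceil\vartheta Y(B'_j)\rceil$. Outside an event of probability at most $N\Pr(\mathcal B_m)$, we have $Y(B_j)\le Y(B_j')+\Lambda$ for all $j\le N$. Put $u=\lceil(1+3\eta)L-N\Lambda\rceil$, which is positive by (10). Then (8) and (11) give
$$\Pr(\mathcal E)\le\Pr(\zeta_1+\dots+\zeta_N\ge u)+N\varepsilon_m .$$

For every integer $0\le u'\le u$, splitting according to the value of $\zeta_j$ gives
$$\Pr\Big(\sum_{i\le j}\zeta_i\ge u'\Big)\le\Pr(\zeta_j\ge u')+\sum_{r=0}^{u'-1}\Pr(\zeta_j=r)\Pr\Big(\sum_{i<j}\zeta_i\ge u'-r\Big)+u\alpha(g).$$
Let $\zeta_1^*,\dots,\zeta_N^*$ be independent copies of $\zeta_1$. Induction on $j$, followed by Markov's inequality, yields
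$$\Pr\Big(\sum_j\zeta_j\ge u\Big)\le\Pr\Big(\sum_j\zeta_j^*\ge u\Big)+Nu\alpha(g)\le e^{-u}\big(\mathrm Ee^{\min(\zeta_1,u)}\big)^N+Nu\varepsilon_m .$$

By (2), $\Pr(\vartheta Y_m>x)\le Ce^{-2x}+Cm^{1-q/2}$. Consequently
$$\mathrm Ee^{\min(\vartheta Y_m,u)}\le1+\int_0^\infty e^x\min\{\Pr(\vartheta Y_m>x),Ce^{-2x}\}\,dx+Ce^um^{1-q/2}.$$
By dominated convergence, (9) and (12), the right side is eventually at most $Q$. Thus $\mathrm Ee^{\min(\zeta_1,u)}\le eQ$. Finally (1), (10) and (12) give
$$\Pr(\mathcal E)\le e^{-(1+3\eta)L+N(\Lambda+1+\log Q)}+O(L^2m^{1-q/2})=O(e^{-(1+2\eta)L}).\qquad∎$$

## 5. Proofs of Theorem 1 and Corollary 2

Put
$$Z_n(I)=\frac{S_I}{\sqrt{|I|\log(en/|I|)}},\qquad Z(s,t)=\frac{W_t-W_s}{\rho(t-s)} .$$
By homogeneity, $U=\phi'(Z)$.

**Step 1: short windows cluster around $\mathcal K$.** We show that, for every $\delta>0$,
$$\lim_{h\to0}\limsup_n\Pr\Big(\max_{\ell_n\le|I|\le hn}\operatorname{dist}(Z_n(I),\mathcal K)>\delta\Big)=0.\tag{13}$$

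Fix $\tau\in(0,1/2]$ with $\tau R\le\delta/4$. Let $x_j=hn(1+\tau)^{-j}$. For those $j\ge0$ with $x_j\ge\ell_n$, put
$$s_j=\lceil\tau x_j\rceil,\qquad k_j=\lceil x_j\rceil+s_j,\qquad L_j=\log(en/k_j).$$
For large $n$, all these $j$ satisfy $\ell_n\le k_j\le(1+2\tau)x_j$.

A window with $x_{j+1}<|I|\le x_j$ lies in one of the intervals $(rs_j,rs_j+k_j]$, $0\le r\le n/s_j$. For small $h$ it satisfies $Z_n(I)=\lambda S_I/\sqrt{k_jL_j}$ with $1\le\lambda\le1+2\tau$. If $\operatorname{dist}(z,\mathcal K)\le\delta/4$, then $\operatorname{dist}(\lambda z,\mathcal K)\le\delta/2+2\tau R\le\delta$.

Apply Proposition 6 with $\delta/4$. For small $h$ and large $n$, the probability in (13) is at most
$$\sum_j(n/s_j+1)(k_j/n)^{1+\eta}\le C\sum_j(x_j/n)^\eta\le C'h^\eta .$$
This proves (13).

**Step 2: the limiting graph.** This step is a form of the functional Lévy modulus; compare [Mu].

Apply Lemma 5 and the portmanteau theorem on $\{h'\le t-s\le h\}$, and let $h'\downarrow0$. By (13),
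$$\sup_{0<t-s\le h}\operatorname{dist}(Z(s,t),\mathcal K)\to0\qquad(h\to0)$$
in probability, and hence almost surely by monotonicity. So the union of the graph of $Z$ with $\{(t,t):t\in[0,1]\}\times\mathcal K$ is almost surely compact.

The graph is dense in this union. To see this, take $y$ with $|y|_{\mathcal H}^2<2$, take $\delta>0$, and put $L=\log(er)$ for an integer $r$. The Cameron–Martin formula and Jensen's inequality give, for large $r$,
$$\Pr(\|Z(s,s+1/r)-y\|<\delta)\ge e^{-L|y|_{\mathcal H}^2/2}\Pr(\|G\|<\delta\sqrt L)\ge\tfrac12(er)^{-|y|_{\mathcal H}^2/2}.$$
A fixed subinterval of $[0,1]$ contains of order $r$ disjoint intervals of length $1/r$. By independence and Borel–Cantelli, almost surely one of them realises this event for every large $r$. Now let $y$ range over a countable dense set, and let $\delta$ and the endpoints of the subinterval be rational. This proves density.

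Applying the continuous map $\phi'$ gives the description of $\Gamma$ in (a).

**Step 3: the delta method.** A subsequence argument turns (H) into the following statement. For every compact $\mathcal L\subset\mathbb D_0$ and $\varepsilon>0$ there is a $\delta>0$ such that
$$\big\|r^{-1}(\phi(P+rz)-\theta)-\phi'(y)\big\|\le\varepsilon\tag{14}$$
whenever $0<r\le\delta$, $y\in\mathcal L$, $\|z-y\|\le\delta$ and $P+rz\in\mathbb D_\phi$.

We have $U_n(I)=r^{-1}(\phi(P+rZ_n(I))-\theta)$ with $r=\sqrt{\log(en/|I|)/|I|}$. This $r$ tends to zero uniformly over $|I|\ge\ell_n$. So (13), and (14) with $\mathcal L=\mathcal K$, give
$$\lim_{h\to0}\limsup_n\Pr\Big(\max_{\ell_n\le|I|\le hn}\operatorname{dist}(U_n(I),\phi'(\mathcal K))>\varepsilon\Big)=0.\tag{15}$$

Next fix $h\in(0,1)$. Suppose that deterministic realisations of $W_n$ converge uniformly to a continuous $\mathbb D_0$-valued path. Apply (14) to the compact set $\{Z(s,t):t-s\ge h\}$ of that path. It shows that $U_n((i,j])-U(i/n,j/n)\to0$ uniformly over $j-i\ge hn$.

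By the extended continuous mapping theorem, $U_n\rightsquigarrow U$ uniformly on $\{t-s\ge h\}$, jointly with $W_n$. In the same way $(W_n,\Gamma_n^h)\rightsquigarrow(W,\Gamma^h)$, where the superscript restricts a graph to $t-s\ge h$.

**Step 4: conclusion.** Let $d_H$ be the Hausdorff metric, and put $\mathcal S=\{(t,t):t\in[0,1]\}\times\phi'(\mathcal K)\subset\Gamma$. By Step 2, $d_H(\Gamma^h,\Gamma)\to0$ almost surely as $h\to0$. Moreover
$$d_H(\Gamma_n,\Gamma_n^h)\le\sup_{z\in\Gamma_n\setminus\Gamma_n^h}\operatorname{dist}(z,\mathcal S)+\sup_{z\in\mathcal S}\operatorname{dist}(z,\Gamma_n^h).$$
The first term is controlled by (15). The second converges in law to $\sup_{z\in\mathcal S}\operatorname{dist}(z,\Gamma^h)$, which is at most $d_H(\Gamma,\Gamma^h)$. The approximation lemma proves (a).

Part (b) follows because the maximum of $\psi$ over a compact set is $d_H$-continuous.

For (c), the quantity to be bounded is $\|U_n(I)-\phi'(Z_n(I))\|$. Over $|I|\ge hn$ its maximum tends to zero by the argument of Step 3. If $|I|\ge\ell_n$ and $Z_n(I)$ is within $\delta$ of $\mathcal K$, then (14) bounds it by $\varepsilon+\|\phi'\|\delta$ for large $n$. We may take $\delta\le\varepsilon$, and (13) completes the proof. ∎

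**Proof of Corollary 2.** Convergence on $\{t-s\ge h\}$ follows from Step 3. On $\{t-s<h\}$, for large $n$, the two sides are bounded by $T_n(\ell_n)$ and $T$ respectively, each multiplied by $\sup_{x\le2h}\rho(x)/w(x)$. The approximation lemma gives the first claim.

Now let $\phi$ be bounded. It suffices to find one admissible $\ell_n$ for which the shorter windows are negligible. If $\ell_n\le\sqrt n$, they contribute at most
$$C\sqrt{\ell_n/\log n}\ \sup_{x\le n^{-1/2}}\rho(x)/w(x).$$
The supremum is $o(1)$ under (M1), and $o(1/\log\log n)$ under the stated condition for (M2). So the bound tends to zero for an admissible $\ell_n$ that grows slowly enough.

Under (M3), take $\ell_n=\lceil n^\kappa\rceil$. Every shorter window is the difference of two windows with lengths in $[\ell_n,2\ell_n]$. Theorem 1(b) for the identity map therefore gives
$$R_n:=\max_{|I|<\ell_n}\|S_I\|=O_P\big(n^{\kappa/2}\sqrt{\log n}\big).$$
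Boundedness of $\phi$, together with (14) for $\mathcal L=\{0\}$, gives $\|\phi(z)-\theta\|\le C\min(1,\|z-P\|)$. Hence, for $|I|<\ell_n$,
$$\frac{\|V_n(I)\|}{(|I|/n)^\gamma}\le Cn^{\gamma-1/2}|I|^{-\gamma}\min(|I|,R_n)\le Cn^{\gamma-1/2}R_n^{1-\gamma}.$$
The condition on $\gamma$ is equivalent to $(1-\gamma)/q<1/2-\gamma$. So the right side is $o_P(1)$ when $\kappa$ is close to $2/q$. ∎

## 6. All windows: proof of Theorem 3

The shortest windows obey an Erdős–Rényi law. For i.i.d. sums, a constant of the form $c_*$ appears in [Sh].

**Lower bound.** Let $u\in\mathcal U$ and $\lambda>0$ satisfy $\lambda\mathcal J(u)<1$, and put $k=\lceil\lambda\log n\rceil$. We claim that
$$\Pr\Big(\max_{|I|=k}\|\phi(\mathbb P_I)-\theta\|>u\Big)\to1.\tag{16}$$

Take $r=\lfloor n/(2k)\rfloor$ windows of length $k$, separated by gaps of length $k$. Each has an exceedance with probability $p_k=\Pr(D_k>u)$, and $rp_k\to\infty$. Let $\omega$ be the probability of at least one exceedance. Decomposing according to the last exceedance gives
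$$1\ge\omega\ge rp_k\,(1-\omega-\chi(k)).$$
Thus $\omega\to1$, which proves (16).

The window found in (16) has $\|U_n(I)\|\ge u\sqrt\lambda\,(1+o(1))$. If $c_*>0$, the supremum of $u\sqrt\lambda$ over the permitted pairs is $c_*$. In particular, this settles the case $c_*=\infty$.

**Upper bound.** Let $c_*<c'<c$ and $A>0$, and put $u_1=c/\sqrt{2A}$. There is a $C$ such that
$$\Pr(D_k>u)\le Ce^{-ku^2/c'^2}\qquad(k\ge1,\ u\ge u_1).\tag{17}$$

For $u\ge u_0$ this is (T). For the remaining range, fix $c''\in(c_*,c')$. Choose a finite subset of $\mathcal U$ that contains a point $u'\in[uc''/c',u]$ for each $u\in[u_1,u_0]$. These points satisfy $\mathcal J(u')>u'^2/c''^2\ge u^2/c'^2$. This gives (17) for large $k$, and the remaining $k$ are absorbed into $C$.

For $k\le A\log n$ and large $n$, the level $u=c\sqrt{\log(en/k)/k}$ is at least $u_1$. So (17) and a union bound give
$$\Pr\Big(\max_{|I|\le A\log n}\|U_n(I)\|>c\Big)\le Cn\sum_{k\le A\log n}(k/n)^{c^2/c'^2}\to0 .$$

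**Conclusion.** By the two bounds and a diagonal argument, there is a sequence $A_n\to\infty$ with $A_n\le\log n$ such that
$$\max_{|I|\le A_n\log n}\|U_n(I)\|\to c_*\quad\text{in probability.}$$
Apply Theorem 1(b) with $\ell_n=A_n\log n$, and then Slutsky's lemma. ∎

**Continuous functionals of i.i.d. data.** Let $\mathcal F$ be uniformly bounded. By (D), it is Glivenko–Cantelli and totally bounded in $L^2(P)$. For such classes, Wu [Wu] proved that $\mathbb P_{(0,k]}$ satisfies the large deviation principle in $\mathbb D$, with rate
$$z\mapsto\inf\{\mathrm{KL}(\nu\,|\,P):\nu=z\text{ on }\mathcal F\}.$$
Let $\phi$ be bounded and continuous on probability measures. Then $\mathcal J(u)$ exists and equals
$$\inf\{\mathrm{KL}(\nu\,|\,P):\|\phi(\nu)-\theta\|>u\}$$
at every continuity point of this monotone function. Taking the supremum of $u/\sqrt{\mathcal J(u)}$ gives the formula for $c_*$ in Section 2.

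**Quantiles of i.i.d. data.** Let $\theta$ be the $\tau$-quantile of a continuous distribution function $F$ with $F'(\theta)>0$. Then (H) holds by [VW, Lemma 3.9.20], and $T$ has the law of $\sqrt{\tau(1-\tau)}\,|\mathsf B|_\rho/F'(\theta)$.

Write $\mathrm{kl}$ for the Bernoulli relative entropy. Cramér's theorem and Chernoff's bound for binomial variables give
$$\mathcal J(u)=\min_\pm\mathrm{kl}(\tau,F(\theta\pm u)),\qquad\Pr(D_k>u)\le2e^{-k\mathcal J(u)} .$$
Hence $c_*=\sup_{y\ne\theta}|y-\theta|/\sqrt{\mathrm{kl}(\tau,F(y))}$, and (T) holds whenever $c_*<\infty$.

For the standard normal median, $\mathrm{kl}(\frac12,\Phi(y))=-\frac12\log(4\Phi(y)\Phi(-y))$. A square contains its inscribed disc, so $(2\Phi(y)-1)^2\ge1-e^{-y^2/2}$. This gives $\mathrm{kl}(\frac12,\Phi(y))\ge y^2/4$. The ratio of the two sides tends to 1 as $|y|\to\infty$, so $c_*=2$.

## 7. Proof of Theorem 4

**(a)** Here $\sigma^2=3/16$ and $\mathcal K=[-\sqrt2\sigma,\sqrt2\sigma]$. By Cramér's theorem,
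$$\mathcal J(u)\le\mathrm{kl}(\tfrac14+u,\tfrac14)=\frac{u^2}{2\sigma^2}-\frac{u^3}{12\sigma^4}+O(u^4).$$
Suppose that $\ell_n\le C\log n$. For small $u$ we can choose $\lambda>C$ with $2\sigma^2/u^2<\lambda<1/\mathcal J(u)$. Fix $c\in(\sqrt2\sigma,u\sqrt\lambda)$.

By (16), for each $h>0$, with probability tending to one $\Gamma_n$ meets the closed set $\{(s,t,z):t-s\le h,\ |z|\ge c\}$. By Theorem 1(a), the probability that $\Gamma$ meets this set tends to zero as $h\to0$. The portmanteau theorem rules out $\Gamma_n\rightsquigarrow\Gamma$.

**(b)** Let $(\tau_j)_{j\in\mathbb Z}$ be i.i.d. nonnegative integers with $\Pr(\tau_0>l)=\frac12(l+1)^{-a-1}$ for $l\ge0$. Take $\beta=0$ if $p=\infty$, and $0<\beta<a/p$ otherwise. Define
$$X_i=\max\{\tau_j^\beta:j\le i<j+\tau_j\},\qquad\max\emptyset=0 .$$
If $p<\infty$, then $\mathrm EX_0^p\le\mathrm E\tau_0^{1+\beta p}<\infty$. If $p=\infty$, then $X_0\in\{0,1\}$ and $\Pr(X_0=0)=\prod_{l\ge0}\Pr(\tau_0\le l)>0$, so $\mathrm EX_0<1$.

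The past $(X_i)_{i\le0}$ is a function of $(\tau_j)_{j\le0}$. Outside an event of probability at most $\sum_{l\ge g}\Pr(\tau_0>l)$, the future $(X_i)_{i\ge g}$ coincides with a function of $(\tau_j)_{j\ge1}$. Hence $\alpha(g)=O(g^{-a})$.

Since $q>2$, we have $\sum_g\alpha(g)^{1-2/p}<\infty$. Together with $X_0\in L^p$, this gives (D) by Ibragimov's central limit theorem [Ib]. By Lemma 5, the sequential convergence assumed in [VS] holds as well.

Let $0<\zeta<1/(a+1)$ and $r=\lceil n^\zeta\rceil$. With probability tending to one, some $j\in[1,n/2]$ has $\tau_j\ge r$. The window $J=[j,j+r)$ then satisfies
$$S_J\ge r(r^\beta-\mathrm EX_0)\ge c\,r^{1+\beta}$$
for a constant $c>0$. The exponent $\zeta(1+\beta)$ can be made arbitrarily close to $1/q$. Choose it larger than $\kappa/2$.

Put $k=\max(r,\lceil n^\kappa\rceil)$. The window $J$ is the difference of two windows with lengths in $[k,2k]$. Therefore
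$$T_n(n^\kappa)\ge\frac{c'\,r^{1+\beta}}{\sqrt{k\log n}}\to\infty .$$

If $p=\infty$, then $|V_n(J)|/(r/n)^\gamma\ge c\,n^{\gamma-1/2}r^{1-\gamma}$. When $\gamma>(q-2)/(2q-2)$, this tends to infinity for $\zeta$ close to $1/q$. Letting $a\downarrow1$ covers every $\gamma>0$. ∎
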